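\documentclass{amsart}
\usepackage{amsmath,amssymb,mathrsfs,stmaryrd,enumerate,hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\II}{\mathbb{I}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\sL}{\mathscr{L}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\fG}{\mathfrak{G}}
\newcommand{\mP}{\mathrm{P}}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\sU}{\mathsf{U}}
\newcommand{\sF}{\mathsf{F}}
\newcommand{\an}{\mathrm{an}}
\newcommand{\alg}{\mathrm{alg}}
\newcommand{\Tate}{\mathrm{Tate}}
\newcommand{\No}{\mathrm{N}}
\newcommand{\too}{\longrightarrow}
\newcommand{\ps}[1]{\llbracket #1\rrbracket}
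\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\AJ}{AJ}
\DeclareMathOperator{\rec}{rec}
\DeclareMathOperator{\loc}{loc}
\DeclareMathOperator{\cores}{cor}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\tr}{tr}
\renewcommand{\det}{\operatorname{det}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}[theorem]{Assumption}

\begin{document}

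\title{Polyquadratic plectic points are determinants of Heegner points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the algebraicity conjecture of Fornea and Gehrmann for the plectic point of the trivial character in the polyquadratic CM setting. The plectic point is a non-zero rational multiple of a determinant of Heegner points, and it is non-zero exactly when the analytic rank is minimal. Algebraicity was known for one eigencomponent, after symmetrization and up to the square root of a rational number. We make no assumption on the prime $p$, on the local degrees, or on the residual Galois representation.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
Plectic Stark--Heegner points, introduced by Fornea and Gehrmann in \cite{FG23}, are tensors of local points on a modular elliptic curve. They are expected to be determinants of global points. For CM extensions obtained by polyquadratic base change, the same authors showed in \cite{FG22} that a certain projection of the plectic point is algebraic up to the square root of a rational number. In this article we prove the conjecture itself in that setting.

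\subsection{The algebraicity conjecture}\label{standing}
Let $F$ be a totally real number field, $E/F$ a CM extension, and $A_{/F}$ a modular elliptic curve. We always suppose that its conductor factors as $\ff=\n^+\n^-$, where the primes dividing $\n^+$ split in $E$ and $\n^-$ is a square-free product of inert primes. Fix a prime $p$ and let $\cP$ be the set of $p$-adic primes dividing $\n^-$. We call a non-empty subset $S=\{\p_1,\dots,\p_r\}$ of $\cP$ \emph{definite} if
\[
\#\{\q\mid\n^- : \q\notin S\}\equiv [F:\Q]\pmod 2.
\]
This is the plectic Heegner hypothesis of \cite{FG22}. It forces the root number of $A_{/E}$ to be $(-1)^r$.

Put $V=V_p(A)$ and $W_\p=H^1_f(E_\p,V)=(A(E_\p)\widehat\otimes\Z_p)_\Q$. To a definite set $S$, the construction of (\cite{FG23}, Section 4.4) attaches a plectic point
\[
\mP_{A,S}\in W_S:=W_{\p_1}\otimes_{\Q_p}\dots\otimes_{\Q_p}W_{\p_r}.
\]
It is compared with global points through the map
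\[
\det_S\colon {\textstyle\bigwedge^r}A(E)_\Q\too W_S,\qquad P_1\wedge\dots\wedge P_r\longmapsto\sum_{\sigma}\mathrm{sgn}(\sigma)\bigotimes_{j=1}^r\loc_{\p_j}(P_{\sigma(j)}).
\]
We write $r_\alg(A/E)$ and $r_\an(A/E)$ for the Mordell--Weil rank and the analytic rank.

\begin{conjecture}[\cite{FG22}, Conjecture 1.2]\label{conj}
Suppose that $r_\alg(A/E)\ge r$. Then $\mP_{A,S}$ lies in $\det_S(\bigwedge^rA(E)_\Q)$, and it vanishes unless $r_\alg(A/E)=r$.
\end{conjecture}

\subsection{The polyquadratic setup}\label{setup}
Let $(F_\circ,E_\circ,A_\circ)$ be a triple as above, with conductor $\ff_\circ$. Let $F/F_\circ$ be a totally real Galois extension with group $\fG\cong(\Z/2\Z)^t$, and put $d=2^t$. We take $E=E_\circ F$ and let $A$ be the base change of $A_\circ$ to $F$.

\begin{assumption}\label{ass}
We suppose that
\begin{itemize}
\item the primes ramified in $F/F_\circ$ do not divide $\ff_\circ$ and split in $E_\circ$,
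\item there is a $p$-adic prime $\wp$ of $F_\circ$, totally split in $F$, such that $\{\wp\}$ is definite for $(F_\circ,E_\circ,A_\circ)$.
\end{itemize}
\end{assumption}

These conditions are among those of (\cite{FG22}, Section 1.2). The prime divisors of $\n^-$ are the primes above those divisors of $\n^-_\circ$ that split completely in $F$. Hence the set $S_\wp$ of the $d$ primes above $\wp$ is definite.

For each character $\eta$ of $\fG$, the set $\{\wp\}$ is also definite for the twist $A_\circ^\eta$. There is therefore a Heegner point $P_\eta\in A_\circ^\eta(E_\circ)_\Q\subseteq A(E)_\Q$, and we put
\[
w_A:=\textstyle\bigwedge_\eta P_\eta\ \in\ \bigwedge^dA(E)_\Q.
\]

\subsection{Main results}
The following three theorems hold under Assumption \ref{ass}.

\begin{thmx}[Algebraicity]\label{thmA}
There is a constant $c\in\Q^\times$ such that
\[
\mP_{A,S_\wp}=c\cdot\det_{S_\wp}(w_A).
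\]
\end{thmx}

\begin{thmx}[Arithmetic significance]\label{thmB}
We have
\[
\mP_{A,S_\wp}\ne0\quad\iff\quad r_\an(A/E)=d,
\]
and these conditions imply $r_\alg(A/E)=d$.
\end{thmx}

\begin{remark}
Theorems A--C of \cite{FG22} concern the image of $\mP_{A,S_\wp}$ under two maps. The first is the projection $\pr^-_S$ to one of the $2^d$ eigenspaces of $\prod_\p\Gal(E_\p/F_\p)$. The second is the projection from tensor powers to symmetric powers. Algebraicity is obtained there over a quadratic field, and the authors ask whether that field is needed. They also point out that \cite{HM22} should give the analogous result for the opposite projection $\pr_S^+$. Theorem \ref{thmA} removes both projections and the quadratic field.

The remaining $2^d-2$ eigenspaces can carry all the information. Complex conjugation acts on $P_\eta$ by $-\eta(\ff_\circ)\varepsilon(A_\circ/F_\circ)$. If $\eta(\ff_\circ)=-1$ for some $\eta$, then both signs occur and $\pr^\pm_S(\mP_{A,S_\wp})=0$, even when $\mP_{A,S_\wp}\neq0$.
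\end{remark}

We can also treat sets of primes that do not descend to $F_\circ$.

\begin{thmx}\label{thmC}
Conjecture \ref{conj} holds for every definite set $S$ with $|S|\le d$. More precisely:
\begin{enumerate}[(a)]
\item if $|S|<d$, then $\mP_{A,S}=0$;
\item if $|S|=d\le r_\alg(A/E)$, then $\mP_{A,S}\in\Q^\times\cdot\det_S(w_A)$.
\end{enumerate}
\end{thmx}

In particular, if $r_\an(A/E)=d$, then the conjecture holds for all definite sets $S$.

\begin{remark}
We only consider the trivial character, as in Conjecture \ref{conj}, and not the twists by ring class characters that also appear in \cite{FG22}. All our global points are Heegner points, and we do not prove the conjecture for curves outside the polyquadratic setup.
\end{remark}

\subsubsection{Method and earlier work}
We regard $\mP_{A,S}$ as a multilinear form in linear forms $\lambda_\p$ on the spaces $W_\p$. The proof has three steps.

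First, we show that every value $\mP_{A,S}(\lambda)$ is a leading coefficient of a $p$-adic $L$-function in weight and anticyclotomic variables. The purely anticyclotomic case is (\cite{FG23}, Theorem A). The pure weight case is due to Hern\'andez and Molina \cite{HM22}, following Bertolini--Darmon \cite{BD07} and Mok \cite{Mok11}. We use deformations of principal series, as Gehrmann and Rosso do in \cite{GR22}.

Second, we show that $\mP_{A,S}(\lambda)$ vanishes whenever the $\lambda_\p$ have a non-trivial common zero on the Selmer group. This determines $\mP_{A,S}$ up to a $p$-adic scalar. The argument applies Kolyvagin's method (\cite{Kol90}, \cite{Nek07}) to derivatives of Howard's big Heegner classes \cite{How07}. Global classes that localize to plectic points were first constructed by Fornea \cite{For26}, for $p\geq5$ and large residual image. We give a construction that needs neither hypothesis. A bound on the Selmer rank in the related mock plectic setting is proved in \cite{FG25}.

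Third, we extend the factorization of $p$-adic $L$-functions in \cite{FG22} to Hida families. This computes $\mP_{A,S_\wp}(\lambda,\dots,\lambda)$, and hence the scalar. The scalar is rational because it is the ratio of two integer-valued measures, which are non-zero by a theorem of Cornut and Vatsal.

\section{Preliminaries}
Sections 2--4 concern an arbitrary triple $(F,E,A)$ as in Subsection \ref{standing} with $\cP\ne\emptyset$. We fix $\overline\Q\subset\C\cong\overline\Q_p$ and write $\Gal_L$ for the absolute Galois group of $L$. Reciprocity maps send uniformizers to geometric Frobenius elements, and we use them to view characters as Galois characters.

The curve $A$ has non-integral $j$-invariant. By Serre's theorem, the image of $\Gal_F$ in $\Aut(T_p(A))$ is open. In particular $A(E^{\mathrm{ab}})[p^\infty]$ is finite, and some element of $\Gal_{E^{\mathrm{ab}}}$ has no fixed vector on $V$.

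\subsection{Multilinear forms and cocycles}
For $\p\in\cP$ let $\phi^\Tate_\p\colon E_\p^\times\to W_\p$ be induced by Tate's uniformization, with period $q_\p$. It identifies linear forms $\lambda_\p$ on $W_\p$ with continuous homomorphisms $E_\p^\times\to\Q_p$ that kill $q_\p$. We put $\bar\lambda_\p(z)=\lambda_\p(\bar z)$.

For $s\in\Sel:=H^1_f(E,V)$ we abbreviate $\lambda_\p(\loc_\p s)$ to $\lambda_\p(s)$. The map $\det_S$ extends to $\bigwedge^r\Sel$, and
\[
\det_S(s_1\wedge\dots\wedge s_r)(\lambda)=\det\big(\lambda_{\p_j}(s_i)\big)_{i,j}.
\]

\begin{lemma}\label{multilinear}
Let $P$ and $D$ be multilinear forms on a product of finite-dimensional $\Q_p$-vector spaces. If $P$ vanishes at every zero of $D$, then $P\in\Q_p\cdot D$.
\end{lemma}
\begin{proof}
We may assume $D\neq0$. When all arguments but one are fixed, the linear form $P$ vanishes on the kernel of $D$, so it is a multiple of $D$. Hence all partial derivatives of the rational function $P/D$ vanish.
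\end{proof}

For a cocycle $a$ on a normal subgroup we put $(ga)(h)=g\,a(g^{-1}hg)$. The coboundary of $u$ is $\partial u(h)=(h-1)u$.

\begin{lemma}\label{cocycle}
Let $N$ be a closed normal subgroup of a profinite group $\mathcal N$, and let $W$ be a topological $\mathcal N$-module with $W^N=0$. A continuous cocycle $a\colon N\to W$ has at most one extension to a cocycle on $\mathcal N$. If $W$ is profinite and the class of $a$ is $\mathcal N$-invariant, then a continuous extension exists.
\end{lemma}
\begin{proof}
Any extension satisfies $ga-a=\partial(a(g))$ on $N$, and $\partial$ is injective. Conversely, this equation defines a cocycle on $\mathcal N$. It is continuous because $\partial$ is a closed embedding when $W$ is compact.
\end{proof}

\subsection{Principal series}\label{principal}
For $\q\in\cP$ let $G_\q=\Aut_{F_\q}(E_\q)/F_\q^\times$. It contains $T_\q=E_\q^\times/F_\q^\times$ and the image $K_\q$ of $\Aut(\OO_{E_\q})$. Let $G_\q^1$ be the group of automorphisms of determinant one. A subscript $\Sigma\subseteq\cP$ denotes a product over $\Sigma$.

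For a continuous character $\mu\colon F_\Sigma^\times\to R^\times$ we put
\[
I(\mu)=\{f\colon E_\Sigma^\times\to R\text{ continuous}:\ f(az)=\mu(a)^2f(z)\text{ for }a\in F_\Sigma^\times\},
\]
with $G_\Sigma$-action $(gf)(z)=\mu(\det g)f(g^{-1}z)$. A character $\xi$ of $T_\Sigma$ gives a vector
\[
f_\xi(z)=\mu(z\bar z)\xi(z),\qquad\text{with}\qquad tf_\xi=\xi(t)^{-1}f_\xi\quad(t\in T_\Sigma).
\]

Let $a_\q=1$ or $-1$ according as $A$ has split or non-split reduction at $\q$, and put $\mu_0=\prod_\q a_\q^{\ord_\q}$. The locally constant $\Z$-valued functions in $I(\mu_{0,\q})$, modulo constants, form the twisted Steinberg representation $\St_\q$. We put $\St_\Sigma=\bigotimes_\q\St_\q$.

Choose bases $e_1,e_2$ of the modules $\OO_{E_\q}$. On vectors fixed by the integral upper unipotent matrices there are operators
\[
\sU_a=\sum_{b\bmod a}\begin{pmatrix}a&b\\0&1\end{pmatrix},\qquad a\in\OO_{F_\Sigma}\cap F_\Sigma^\times.
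\]
Let $f^{\ord}\in I(\mu)$ be the vector for which $x\mapsto f^{\ord}(xe_1+e_2)$ is the characteristic function of $\OO_{F_\Sigma}$. It satisfies $\sU_af^{\ord}=\mu(a)f^{\ord}$. When $\mu$ is smooth, it generates the locally constant functions in $I(\mu)$. The next statement is a special case of (\cite{Em10}, Theorem 4.4.6).

\begin{proposition}\label{adjunction}
Let $R$ be a $\Z_p$-algebra of finite cardinality and $W$ an admissible smooth $R[G_\Sigma]$-module. Suppose that $v\in W$ is fixed by the integral upper unipotent matrices and that $\sU_av=\mu(a)v$ for all $a$. Then there is a unique $R[G_\Sigma]$-linear map $I(\mu)\to W$ sending $f^{\ord}$ to $v$.
\end{proposition}

\section{Plectic points and Hida families}
We treat two cases together. Either $\Sigma$ is a definite set and $i=0$, or $\Sigma$ is a definite set with one prime removed and $i=1$. Let $B/F$ be the quaternion algebra whose finite ramified primes are the divisors of $\n^-$ outside $\Sigma$. It is totally definite if $i=0$. If $i=1$, it is split at exactly one real place, the one given by $\overline\Q\subset\C$.

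Fix an embedding $E\subset B$ and an Eichler order of level $\n^+$ containing $\OO_E$. Put $G=B^\times/F^\times$ and $T=E^\times/F^\times$, let $K_v\subset G_v$ be the images of the local unit groups of the order, and put $K^\Sigma=\prod_{v\notin\Sigma}K_v$. For $\q\in\Sigma$ we identify $B_\q$ with $\End_{F_\q}(E_\q)$, compatibly with Subsection \ref{principal}.

Let $\pi$ be the automorphic representation of $G$ attached to $A$. We call a prime $\ell$ \emph{good} if it lies outside a fixed finite set containing the divisors of $p\ff$. A vector is \emph{of type $A$} if the Hecke operator $\sT_\ell$ acts on it by $a_\ell=a_\ell(A)$ for all good $\ell$. We fix a good prime $\ell_0$ and put
\[
\Delta=\sT_{\ell_0}^2-(\No\ell_0+1)^2.
\]
This operator kills the functions that factor through the reduced norm. It acts on vectors of type $A$ by a non-zero integer.

\subsection{Plectic points}
Let $\Sigma=S$ be definite, and put
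\[
X=G(F)\backslash G(\A^\infty)/K^S,\qquad \mathcal G=T(F)\backslash T(\A^\infty)/\widehat\OO_E^\times.
\]
Up to a scalar there is a unique non-zero $G_S$-map $c_A\colon\St_S\to C(X,\Z)$ with image of type $A$. By integration, $c_A$ can be applied to continuous functions on $E_S^\times/F_S^\times=\mathbb P^1(F_S)$ with values in a finite-dimensional $\Q_p$-vector space.

Let $\tau_\p$ be the fixed point of $T_\p$ in the $\p$-adic upper half plane whose tangent character is $t/\bar t$. In (\cite{FG23}, Sections 1.3 and 4.4) the map $c_A$ is lifted to an extension of the Steinberg representation, and the lift is evaluated on the vector $\bigotimes_\p(t_\p-\tau_\p)$. In our coordinates $t_\p-\tau_\p$ is the identity map of $E_\p^\times$, up to a constant. The result is a continuous $T_S$-invariant function $\Psi_A\colon X\to W_S$ of type $A$ such that
\begin{equation}\label{difference}
\prod_{\p\in S}(g_\p-1)\Psi_A=c_A\Big(\bigotimes_{\p\in S}\phi^\Tate_\p\circ h_{g_\p}\Big),\qquad h_g(z):=\frac{g^{-1}(z)}{z},
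\end{equation}
for all $g_\p\in G_\p^1$. The plectic point is
\[
\mP_{A,S}=\sum_{t\in\mathcal G}\Psi_A(t).
\]
Other normalizations change it by an element of $\Q^\times$. The same is true of other choices of the order, since these are conjugate under $T(\A^\infty)$. The following lemma shows that \eqref{difference} characterizes $\Psi_A$.

\begin{lemma}\label{unique}
Let $\Psi$ be a continuous function of type $A$ from $X$ to a finite-dimensional $\Q_p$-vector space. If $\prod_{\p\in S}(g_\p-1)\Psi=0$ for all $g_\p\in G_\p^1$, then $\Psi=0$.
\end{lemma}
\begin{proof}
The function $\prod_{\p\ne\p_1}(g_\p-1)\Psi$ is $G^1_{\p_1}$-invariant. By strong approximation it factors through the reduced norm. It is then killed by $\Delta$, so it is zero. Now repeat the argument with the other primes.
\end{proof}

\subsection{Hida families}
For $U\subset G_\Sigma$ compact open, let $Y_U$ be the Shimura set ($i=0$) or Shimura curve ($i=1$) of level $K^\Sigma U$. Put
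\[
\cH=\varprojlim_UH_i(Y_U,\Z_p),\qquad \cA(W)=\Hom_{\mathrm{cont}}(\cH,W).
\]
The group $G_\Sigma$ acts on the right of $\cH$ and on the left of $\cA(W)$. If $i=0$, then $\cA(W)=C(X,W)$. If $i=1$, then $Y_U$ is a projective curve over $F$ with Jacobian $J_U$, and $\cH=\varprojlim T_p(J_U)$ is a $\Gal_F$-module. In both cases the smooth vectors are classical:
\begin{equation}\label{smooth}
\cA(\Q_p)^{\mathrm{sm}}=\varinjlim_U H^i(Y_U,\Q_p).
\end{equation}
For $i=1$ this follows from the Hochschild--Serre sequence for completed cohomology \cite{Em06}. Indeed, the tower has finitely many components and $H^1(U,\Q_p)=H^2(U,\Q_p)=0$.

Let $U(n)$ be the image of the group of $\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in\mathrm{GL}_2(\OO_{F_\Sigma})$ with $c\equiv0\bmod\q^{\max(n,1)}$ and $a\equiv d\bmod\q^n$ for all $\q\in\Sigma$. Let $e$ be the ordinary projector at the primes of $\Sigma$, and put
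\[
M=\varprojlim_n eH_i(Y_{U(n)},\Z_p).
\]
Let $Z_n\subseteq Z_0=\OO_{F_\Sigma}^\times$ be the group of units congruent to $1$ modulo every $\q^n$. The operators $\sU_a$ make $M$ a module over $\Lambda=\Z_p\ps{Z_0}$.

Hida's control theorem \cite{Hid89} states that $M$ is finite free over $\Z_p\ps{Z_n}$ for $n\gg0$, and that
\[
M_{Z_n}[1/p]=eH_i(Y_{U(n)},\Q_p)\qquad(n\ge0).
\]
There is nothing to prove if $\Sigma=\emptyset$, and the usual proof applies to any other $\Sigma$. It uses three facts. For $m\ge n\gg0$ the group $Z_n/Z_m$ acts freely on $Y_{U(m)}$. The quotient has the same ordinary homology as $Y_{U(n)}$. Finally, $e$ kills $H_0$ and $H_2$ of a curve, because $\sU_{\varpi_\q}$ is divisible by $\No\q$ on them.

Let $\TT\subseteq\End_\Lambda(M)$ be the $\Lambda$-algebra generated by the good $\sT_\ell$ and the $\sU_a$. The latter define a character $\mu\colon F_\Sigma^\times\to\TT^\times$. The curve $A$ gives a point $x_0\colon\TT\to\Z_p$, at which $\mu$ specializes to $\mu_0$. A subscript $x_0$ denotes localization at $x_0$, a hat denotes completion at $x_0$, and $M(x)$ is the fibre of $M$ at a point $x$. Let $\II$ be the image of $\TT$ in $\TT_{x_0}$.

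\begin{proposition}\label{hida}
We have $\widehat\TT=\widehat\Lambda$, and $M_{x_0}$ is free of rank $i+1$ over $\TT_{x_0}$. The ring $\II$ is a domain. The points $x\colon\II\to\overline\Q_p$ of finite order on $Z_0$ are Zariski dense, and each comes from an automorphic representation $\pi_x$ of parallel weight two.
\end{proposition}
\begin{proof}
The module $\widehat M$ is a direct summand of the completion of $M$ at the augmentation ideal of $\Z_p\ps{Z_n}$, so it is free over $\widehat\Lambda$. By control and multiplicity one, its rank is $i+1$. If $i=1$, then $\Gal_F$ generates $\End_{\widehat\Lambda}(\widehat M)$ because $V$ is absolutely irreducible. So in both cases $\TT$ acts by scalars, which proves the first claim.

It follows that $\II$ is a domain, finite and torsion-free over $\Z_p\ps{Z_n}$ for $n\gg0$. The characters of finite order are dense in the spectrum of that ring, so the points above them are dense. They are automorphic by control.
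\end{proof}

Choose $b\in\TT$, divisible by $p\Delta$ and with $x_0(b)\ne0$, such that $\TT[1/b]=\II[1/b]$ and $M[1/b]$ is free. We replace $b$ by a multiple not vanishing at $x_0$ whenever convenient. We call a point $x$ \emph{regular} if it has finite order on $Z_0$ and $x(b)\ne0$. The regular points are dense and include $x_0$. For regular $x$ the representation $\pi_x$ is infinite-dimensional. Moreover $\dim\pi_{x,v}^{K_v}=1$ for all $v\notin\Sigma$, since $M(x)$ has dimension $i+1$.

\begin{lemma}\label{ordinary}
There is a deformation $\rho$ of $V$ to $\widehat\TT$ whose restriction to $\Gal_{F_\q}$, for each $\q\in\Sigma$, has a stable line with character $\mu_\q\chi_{\mathrm{cyc}}$ and quotient $\mu_\q^{-1}$. If $i=1$, we can take $\rho=\widehat M$, and the stable lines are defined over $\TT_{x_0}$.
\end{lemma}
\begin{proof}
The traces of the Galois representations at the regular points interpolate to a pseudo-character with values in $\II$. If $i=1$, it is the trace of $M_{x_0}$. If $i=0$, it is the trace of a representation over $\widehat\TT$ by \cite{Rou96}.

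Put $\chi^+=\mu_\q\chi_{\mathrm{cyc}}$ and $\chi^-=\mu_\q^{-1}$. At a regular point, the local representation is potentially semistable and its Weil--Deligne representation corresponds to $\pi_{x,\q}$ \cite{Ski09}. Since $\mu_\q$ takes unit values, weak admissibility shows that it has the stated shape. By density,
\[
\tr\big(\rho(g')(\rho(g)-\chi^+(g))(\rho(h)-\chi^-(h))\big)=0
\]
for all $g,h\in\Gal_{F_\q}$ and $g'\in\Gal_F$. The $\rho(g')$ span the matrix algebra, so $(\rho(g)-\chi^+(g))(\rho(h)-\chi^-(h))=0$. Choose $g$ with $\chi_{\mathrm{cyc}}(g)\ne1$. Then $\chi^+(g)-\chi^-(g)$ is a unit at $x_0$, and the $\chi^+(g)$-eigenspace of $\rho(g)$ is the required line.
\end{proof}

Let $\Gamma$ be the maximal torsion-free quotient of $T(F)\backslash T(\A^\infty)/\widehat\OO_E^{\times,\Sigma}$, and let $\xi\colon T(\A^\infty)\to\TT\ps{\Gamma}^\times$ be the tautological character. As $E/F$ is CM, the map $T_\Sigma\to\Gamma$ has finite kernel and cokernel.

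Apply Proposition \ref{adjunction} to the projection $\cH\to M$, over all finite quotients of $\TT\ps\Gamma$. This gives a $\TT\ps\Gamma[G_\Sigma]$-linear map
\[
\Phi\colon I(\mu)\too\cA(M\ps\Gamma).
\]
By uniqueness, $\Phi$ is compatible with Hecke operators and with specialization of the coefficients. If $i=1$, its values are $\Gal_F$-equivariant maps.

We normalize the specialization $\Phi_{x_0}$ using multiplicity one. If $i=0$, we choose a basis of $M[1/b]$ such that $\Phi_{x_0}=c_A$. If $i=1$, we fix a non-zero $G_\Sigma$-map
\[
\alpha_A\colon\St_\Sigma\too\varinjlim_U\Hom_F(J_U,A)_\Q,
\]
and identify $M(x_0)$ with $V$ so that $\Phi_{x_0}$ is induced by $\alpha_A$.

\subsection{The leading term formula}
Let $\lambda=(\lambda_\q)_{\q\in\Sigma}$ be linear forms on the $W_\q$. Let $R=\Q_p\ps{k_\q:\q\in\Sigma}$, with maximal ideal $\m$, and put $k_\Sigma=\prod_\q k_\q$. A map to $R$ is called continuous if it is so modulo each power of $\m$. By Proposition \ref{hida} there is a unique continuous homomorphism $\theta_\lambda\colon\TT\ps\Gamma\to R$, lifting the point $(x_0,1)$, under which
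\[
\mu_\q(a)=\exp\big(\tfrac12k_\q\lambda_\q(a)\big)\quad(a\in\OO_{F_\q}^\times),\qquad\xi_\q(z)=\exp\big(\tfrac12k_\q\lambda_\q(z/\bar z)\big)\quad(z\in E_\q^\times).
\]
A subscript $R$ denotes specialization along $\theta_\lambda$.

\begin{proposition}\label{leading}
The vector $\Phi_R(f_\xi)\in\cA(M_R)$ is divisible by $k_\Sigma$. The reduction $\varphi_\lambda\in\cA(M(x_0))$ of $k_\Sigma^{-1}\Phi_R(f_\xi)$ is $T_\Sigma$-invariant and of type $A$. It satisfies
\begin{equation}\label{diffphi}
\prod_{\q\in\Sigma}(g_\q-1)\varphi_\lambda=\Phi_{x_0}\Big(\bigotimes_{\q\in\Sigma}\lambda_\q\circ h_{g_\q}\Big)\qquad(g_\q\in G^1_\q).
\end{equation}
Moreover, the factors of $f_\xi=\bigotimes_\q f_\q$ satisfy
\begin{equation}\label{expansion}
f_\q(z)\equiv1+k_\q\lambda_\q(z)\pmod{k_\q\m}\qquad(z\in E_\q^\times).
\end{equation}
\end{proposition}
\begin{proof}
The function $f_\q$ is a character of $E_\q^\times$, and $f_\q=\exp(k_\q\lambda_\q+\delta_\q\ord_\q)$ for some $\delta_\q\in\m$.

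We first work modulo $k_\q$, where $f_\q$ is fixed by $K_\q$. We claim that $\Phi(f_\q\otimes h)=0$ for all $h$ in the principal series of $G_{\Sigma\setminus\q}$. If not, let $j$ be maximal such that all these vectors take values in $\m^jM_R$. Reducing modulo $\m^{j+1}$ gives a non-zero continuous $G_{\Sigma\setminus\q}$-map from $I(\mu_0)$ to a finite sum of copies of $\cA(\Q_p)^{K_\q}$, with image of type $A$. It is non-zero on some locally constant function. By \eqref{smooth}, $\pi_\q$ then has a $K_\q$-fixed vector, which is false. The claim holds for every $\q$, so $k_\Sigma$ divides $\Phi_R(f_\xi)$.

Still working modulo $k_\q$, suppose that $\delta_\q\ne0$. Choose $g\in G^1_\q$ not fixing $\OO_{E_\q}$. Then $(g-1)f_\q=\delta_\q f'$, where $f'$ reduces modulo $\m$ to the non-constant function $\ord_\q\circ h_g$. The claim gives $\Phi(f'\otimes h)=0$ for all $h$. This contradicts the injectivity of $\Phi_{x_0}$ on $\St_\Sigma$.

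Hence $\delta_\q\equiv\beta k_\q\pmod{k_\q\m}$ in $R$, for some $\beta\in\Q_p$. We show that $\beta=0$ by the argument of Greenberg and Stevens \cite{GS93}. By Lemma \ref{ordinary}, the Kummer class of $q_\q$ in $H^1(F_\q,\Q_p(1))$ lifts to a class with coefficients in $\mu_\q^2\chi_{\mathrm{cyc}}$. Its cup product with the derivative of $\mu_\q^2=f_\q|_{F_\q^\times}$ therefore vanishes. This says that $\lambda_\q(q_\q)+\beta\ord_\q(q_\q)=0$. So $\beta=0$, which proves \eqref{expansion}.

It follows that $(g-1)f_\q\equiv k_\q\cdot\lambda_\q\circ h_g\pmod{k_\q\m}$ for $g\in G_\q^1$. Applying $\Phi_R$ to the tensor product of these functions gives \eqref{diffphi}. The remaining assertions follow by reducing the eigenvalues of $T_\Sigma$ and $\sT_\ell$ modulo $\m$.
\end{proof}

For the rest of this section let $\Sigma=S$ be definite. We define the $p$-adic $L$-function
\[
\sL_S(A/E)=\sum_{t\in\mathcal G}\xi(t)\,\Phi(f_\xi)(t)\ \in\ \II\ps\Gamma[1/b].
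\]
Its specialization at $x_0$ is a $\Z$-valued measure on $\Gamma$, because $c_A$ is $\Z$-valued.

\begin{corollary}\label{GZ}
We have $\theta_\lambda(\sL_S(A/E))\equiv\mP_{A,S}(\lambda)\cdot k_S\pmod{k_S\m}$.
\end{corollary}
\begin{proof}
By \eqref{difference}, \eqref{diffphi} and Lemma \ref{unique}, we have $\varphi_\lambda=(\bigotimes_\p\lambda_\p)\circ\Psi_A$.
\end{proof}

\subsection{Interpolation formula}
We only need to know how the interpolated values depend on the anticyclotomic character.

\begin{proposition}\label{interpolation}
There is an element $\gamma_A\in\Gamma$ with the following property. For each regular point $x$ there is a constant $C_x\ne0$ such that
\[
\sL_S(A/E)(x,\chi)^2=C_x\cdot\chi(\gamma_A)\cdot L(\tfrac12,\pi_{x,E}\otimes\chi)\cdot\prod_{\p\in S}\beta(\mu_{x,\p},\chi_\p)
\]
for all characters $\chi$ of $\Gamma$ of finite order. The factor $\beta(\mu_{x,\p},\chi_\p)$ depends only on $E_\p/F_\p$ and the two local characters. For $x=x_0$ it is non-zero whenever $\chi_\p\ne1$.
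\end{proposition}
\begin{proof}
The form $\phi=\Phi_x(f_\chi)$ is a pure tensor in $\pi_x$. For $v\notin S$ its component $\phi_v$ spans $\pi_{x,v}^{K_v}$, and we take it independent of $\chi$. For $\p\in S$ its component is the image of $f_{\chi_\p}$ in the generic irreducible quotient of the smooth principal series.

Choose $j\in B^\times$ with $jtj^{-1}=\bar t$ for $t\in E$. The $\chi$-period of $\phi$ over $T$ is a fixed multiple of $\sL_S(A/E)(x,\chi)$, and it equals the $\chi^{-1}$-period of $j\phi$. By Waldspurger's formula (\cite{YZZ13}, Theorem 1.4), the product of these periods is a non-zero constant times $L(\frac12,\pi_{x,E}\otimes\chi)\prod_v\alpha_v$. Here, up to non-zero factors independent of $\chi$,
\[
\alpha_v=L(\tfrac12,\pi_{x,E,v}\otimes\chi_v)^{-1}\int_{T_v}(t\phi_v,j\phi_v)\chi_v(t)\,dt
\]
for an invariant bilinear form $(\ ,\ )$. There are three cases.

If $v\notin S$ is not split, then $\chi_v=1$ because $\Gamma$ is torsion-free. So $\alpha_v$ is independent of $\chi$. The representation $\pi_{x,v}$ is one-dimensional or unramified, and $\phi_v$ is a test vector for the $T_v$-invariant functional \cite{GP91}. So is $j\phi_v$, since $j$ preserves the line of such functionals. Thus $\alpha_v\ne0$.

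If $v$ is split, then $j=t_vw_v$, where $t_v\in T_v$ and $w_v$ normalizes $K_v$. For almost all $v$ we can take $t_v=1$. We have $j\phi_v=\pm t_v\phi_v$. In the Kirillov model, the integral is a constant times $\chi_v(t_v)$ times the product of the zeta integrals of the newvector at the unramified characters $\chi_v^{\pm1}$. This product is the $L$-factor. So $\alpha_v$ is a non-zero constant times $\chi_v(t_v)$.

If $v=\p\in S$, then $j=t_\p\sigma_\p$, where $t_\p\in T_\p$ and $\sigma_\p(z)=\bar z$. So $\alpha_\p$ is $\chi_\p(t_\p)$ times a local factor $\beta$, which is a non-zero multiple of $(\phi_\p,\sigma_\p\phi_\p)$. The $T_\p$-eigenspaces in $\pi_{x,\p}$ have dimension at most one, so $\beta\neq0$ exactly when $\phi_\p\neq0$. At $x_0$ this means $\chi_\p\ne1$.

We take $\gamma_A$ to be the image of $\prod_vt_v$.
\end{proof}

\section{Plectic points and Selmer groups}
In this section we prove the following theorem.

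\begin{theorem}\label{selmer}
Let $S$ be a definite set with $r$ elements. If $\mP_{A,S}(\lambda)\ne0$, then the map $(\lambda_\p)_{\p\in S}\colon\Sel\to\Q_p^r$ is injective. Consequently:
\begin{enumerate}[(a)]
\item if $\dim\Sel>r$, then $\mP_{A,S}=0$;
\item if $\dim\Sel=r$, then $\mP_{A,S}\in\det_S(\bigwedge^r\Sel)$.
\end{enumerate}
\end{theorem}

Fix $\p\in S$, put $\Sigma=S\setminus\{\p\}$, and fix non-zero linear forms $\lambda=(\lambda_\q)_{\q\in\Sigma}$. The symbols $G$ and $X$ refer to $S$. We write $G'$ for the group attached to $\Sigma$, and $Y_U$, $\cH$, $M$, $\Gamma$ refer to $\Sigma$. Proposition \ref{leading} provides a continuous $\Gal_F$-equivariant map $\varphi_\lambda\colon\cH\to V$. Its image lies in a lattice $V^\circ=p^{-N}T_p(A)$. Modulo any power of $p$, it factors through some $T_p(J_U)$.

\subsection{Global classes}
Put $Y=\varprojlim Y_U$. For a field $L\supseteq F$ and $y\in Y(L)$, the divisors $\Delta y$ have degree zero on each component. Their Kummer classes define $\AJ(y)\in H^1(L,\cH)$.

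Let $\tau\in\C\setminus\mathbb R$ be the fixed point of $T(F)$ with tangent character $t/\bar t$, and put $y(g)=[\tau,g]$ for $g\in G'(\A^\infty)$. With our normalizations, Shimura's reciprocity law reads
\begin{equation}\label{reciprocity}
\rec(t)\,y(g)=y(tg)\qquad(t\in T(\A^\infty)).
\end{equation}

Shrink the image of $\widehat\OO_E^\times$ in $T(\A^\infty)$ at one place $v_0\nmid p\ff$, so as to obtain a group $\cU$ with $\cU\cap T(F)=1$. Let $H/E$ be the corresponding class field. We let $m$ run over the square-free products of good inert primes $\ell\ne\ell_0,v_0$.

For such a prime $\ell$, choose $g_\ell\in G'_\ell$ moving the vertex fixed by $K_\ell$ to a neighbour. The group $T_\ell$ permutes the neighbours simply transitively through a cyclic quotient $C_\ell$ of order $\No\ell+1$. Let $\cU(m)$ be the kernel of $\cU\to\prod_{\ell\mid m}C_\ell$. Let $H_m\subseteq L_m$ be the class fields of $\cU(m)$ and of its prime-to-$\Sigma$ part. Then
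\[
\Gal(H_m/H)=\prod_{\ell\mid m}C_\ell,\qquad\Gal(L_m/H_m)=T_\Sigma,
\]
and the point $y_m=y(\prod_{\ell\mid m}g_\ell)$ is defined over $L_m$.

The class $\varphi_\lambda\AJ(y_m)$ is invariant under $\Gal(L_m/H_m)$, by \eqref{reciprocity} and the $T_\Sigma$-invariance of $\varphi_\lambda$. By Lemma \ref{cocycle} it is the restriction of a unique class $\kappa_m\in H^1(H_m,V^\circ)$. We put
\[
\kappa_\Sigma(\lambda)=\cores_{H/E}(\kappa_1)\in H^1(E,V).
\]
The prime $\p$ plays no role in this definition. The next proposition is the counterpart of the localization formula in \cite{For26}.

\begin{proposition}\label{localization}
There is a constant $c\in\Q^\times$ such that
\[
\loc_\p\kappa_\Sigma(\lambda)=c\cdot\Big(\mathrm{id}\otimes\bigotimes_{\q\in\Sigma}\lambda_\q\Big)(\mP_{A,S})\ \in\ W_\p.
\]
\end{proposition}
\begin{proof}
Identify $G'$ and $G$ at the finite places other than $\p$, compatibly with $T$. By the theorem of \v Cerednik and Drinfeld, the curve $Y_U$ over $E_\p$ is the rigid analytic quotient
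\[
G(F)\backslash\big(\Omega_\p\times\Z/2\Z\times G(\A^{\p,\infty})/K^SU\big),
\]
where $\Omega_\p$ is the $\p$-adic upper half plane. We obtain a map
\[
u\colon X\too Y(E_\p),\qquad g\longmapsto[g_\p\tau_\p,\ord_\p\det g_\p,g^\p].
\]
It is continuous at each level and commutes with $G_\Sigma$ and the Hecke operators. We can normalize the uniformization and the $E$-embedding $\overline\Q\to\overline E_\p$ so that $u(t)=y(t)$ for $t\in T(\A^\infty)$; see \cite{BD98} and (\cite{Nek12}, Section 1.8). It is $\tau_\p$ that occurs here, and not its conjugate. Indeed, the character of $T(F)$ on the tangent line at a CM point of infinite level can be computed in either uniformization.

The function $\Psi(x)=\varphi_\lambda\AJ(u(x))$ from $X$ to $H^1(E_\p,V)$ is continuous and of type $A$. By \eqref{reciprocity}, $\loc_\p\kappa_\Sigma(\lambda)$ is a positive integer multiple of $\sum_{t\in\mathcal G}\Psi(t)$.

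A homomorphism $\alpha\colon J_U\to A$ lifts to the uniformizing tori. By \cite{MD73} it therefore defines a $G_\p^1$-map $c_\alpha\colon\St_\p\to C(X,\Z)$, non-zero if $\alpha\ne0$, such that
\[
\alpha\big(u(xg)-u(x)\big)=c_\alpha(\phi_\p^\Tate\circ h_g)(x)\quad\text{in }W_\p\qquad(g\in G_\p^1).
\]
The map $h_\p\otimes h\mapsto c_{\alpha_A(h)}(h_\p)$ on $\St_S$ is non-zero and $(G_\p^1\times G_\Sigma)$-equivariant, and its values are $\Q$-valued functions of type $A$. The Steinberg representation is absolutely irreducible under $G^1_\p$, so this map is a rational multiple of $c_A$. Hence there is $c'\in\Q^\times$ with
\[
\Phi_{x_0}(h)\big(\AJ(u(xg))-\AJ(u(x))\big)=c'\cdot c_A\big((\phi^\Tate_\p\circ h_g)\otimes h\big)(x)
\]
for locally constant $h$. By continuity this holds for all $h\in I(\mu_0)$.

Combining this with \eqref{diffphi} and \eqref{difference}, we see that $\Psi-c'(\mathrm{id}\otimes\bigotimes_\q\lambda_\q)\circ\Psi_A$ satisfies the hypothesis of Lemma \ref{unique}. So it is zero.
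\end{proof}

\subsection{Euler system relations}
Let $\ell\nmid m$, let $w$ be a place of $\overline\Q$ above $\ell$, and let $\sF\in\Gal_F$ be an arithmetic Frobenius at $w$. We have $H_{m,w}=E_\ell$, and $H_{m\ell,w}/E_\ell$ is totally ramified. Over both fields, every class with coefficients in $V^\circ$ is unramified, by the Weil bounds. Evaluation at Frobenius identifies both cohomology groups with $V^\circ/(\sF^2-1)V^\circ$.

\begin{proposition}\label{ES}
The classes $\kappa_m$ have the following properties.
\begin{enumerate}[(a)]
\item $\cores_{H_{m\ell}/H_m}\kappa_{m\ell}=a_\ell\kappa_m$.
\item $\loc_w\kappa_{m\ell}=\sF\loc_w\kappa_m$ for all $w\mid\ell$.
\item At a finite place $w$ not above $\Sigma$, the class $\loc_w\kappa_m$ lies in $H^1_f(H_{m,w},V^\circ)$.
\item At a place $w$ above $\q\in\Sigma$ we have $H_{m,w}=E_\q$, and $\loc_w\kappa_m$ is orthogonal to $\ker(\bar\lambda_\q)\subset W_\q$ under the local Tate pairing.
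\end{enumerate}
\end{proposition}
\begin{proof}
(a) The conjugates of $y_{m\ell}$ over $L_m$ form the divisor $\sT_\ell y_m$, and restriction to $L_m$ is injective.

(b) These conjugates are permuted by inertia at $w$, so they have the same reduction. By the Eichler--Shimura relation, it is the reduction of $\sF y_m$; compare (\cite{Nek07}, Section 4). The Kummer class of a point depends only on its reduction. Since $w$ splits completely in $L_m/H_m$ and in $L_{m\ell}/H_{m\ell}$, the claim follows.

(c) If $w\nmid p$, then $H^1(H_{m,w},V)=0$ and there is nothing to prove. Suppose that $w\mid p$. The level of the tower at $w$ is fixed, so only finitely many inertial types occur in the $J_U$ \cite{Car86}. Hence $A$ and all $J_U$ are semistable over one finite extension $K$ of the completed maximal unramified extension of $H_{m,w}$. The field $K$ contains $L_m$.

Let $\mathcal E$ be the extension of $\Z_p$ by $V^\circ$ defined by $\kappa_m$ over $K$. Let $\mathcal E_U$ be the Kummer extension of $\Z_p$ by $T_p(J_U)$ defined by $\Delta y_m$. For each $n$, the module $\mathcal E/p^n$ is a quotient of $\mathcal E_U\oplus V^\circ$ for some $U$. That lattice is semistable with Hodge--Tate weights in $\{0,1\}$.

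By Liu's theorem \cite{Liu07}, a lattice is semistable if all its reductions are quotients of semistable lattices with weights in a fixed interval. So $\loc_w\kappa_m$ lies in $H^1_g$. For abelian varieties this group equals $H^1_f$ (\cite{BK90}, Example 3.11).

(d) Let $M'$ be the image of $M$ in $M_{x_0}$, and let $\Gal_E$ act on $M'\ps\Gamma$ through $\rho\otimes\xi$. Some $g\in\Gal_{E^{\mathrm{ab}}}$ has $\det(\rho(g)-1)\neq0$ at $x_0$. So $\Gal_{L_m}$ has no invariants on $M'\ps\Gamma$ or on $M_R$. After changing $b$, it has none on $M(x)$ for regular $x$ either.

Let $a$ be a cocycle representing $\AJ(y_m)$. By \eqref{reciprocity} and the relation $tf_\xi=\xi(t)^{-1}f_\xi$, the class of $\Phi(f_\xi)\circ a$ is invariant under $\Gal_{H_m}$. Lemma \ref{cocycle} extends this cocycle to $\mathbf z\colon\Gal_{H_m}\to M'\ps\Gamma$.

Restrict $\mathbf z$ to the decomposition group $\Gal_{E_\q}$ at $w$, and project to the quotient in Lemma \ref{ordinary}. We get a cocycle $\mathbf z^-$ with values in $\II\ps\Gamma[1/b]$, for the character
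\[
\psi(z)=\mu_\q(z\bar z)^{-1}\xi_\q(z)=f_\q(\bar z)^{-1}.
\]
We claim that
\begin{equation}\label{minor}
(\psi(g)-1)\,\mathbf z^-(h)=(\psi(h)-1)\,\mathbf z^-(g)\qquad(g,h\in\Gal_{E_\q}).
\end{equation}
It suffices to check this at pairs $(x,\chi)$ with $x$ regular and $\chi$ of finite order. There $f_\chi$ lies in the $G_\Sigma$-span of $f^{\ord}$, so $\Phi_x(f_\chi)$ factors through some $T_p(J_U)$. Thus the specialization of $\mathbf z$ becomes the image of a Kummer class over a finite subextension of $L_m/H_m$, and it is de Rham at $w$. The extension defined by $\mathbf z^-$ is then de Rham with all weights zero, so inertia acts on it through a finite quotient. It follows that either $\psi=1$ or $\mathbf z^-$ is a coboundary. In both cases \eqref{minor} holds.

Now specialize along $\theta_\lambda$. On $\Gal_{L_m}$ the cocycle $\mathbf z$ vanishes modulo each variable. By the uniqueness in Lemma \ref{cocycle}, $\mathbf z$ is divisible by $k_\Sigma$, and $k_\Sigma^{-1}\mathbf z$ reduces to a cocycle representing $\kappa_m$. Let $\kappa^-\in\Hom(E_\q^\times,\Q_p)$ be the image of $\loc_w\kappa_m$ under the map $V\to\Q_p$ given by Tate's uniformization.

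By \eqref{expansion} we have $\psi\equiv1-k_\q\bar\lambda_\q\pmod{k_\q\m}$. Dividing \eqref{minor} by $k_\q k_\Sigma$ and reducing modulo $\m$ gives
\[
\bar\lambda_\q(g)\kappa^-(h)=\bar\lambda_\q(h)\kappa^-(g).
\]
So $\kappa^-$ is a multiple of $\bar\lambda_\q$. Finally, the Tate pairing of $\loc_w\kappa_m$ with $\phi_\q^\Tate(z)$ is $\pm\kappa^-(z)$.
\end{proof}

\subsection{Kolyvagin's descent}
The local conditions in Proposition \ref{ES}(d) need not be stable under complex conjugation, and the residual representation is arbitrary. We therefore give the descent argument in full.

\begin{proposition}\label{kolyvagin}
Suppose that $\kappa=\kappa_\Sigma(\lambda)$ is non-zero. If $s\in\Sel$ satisfies $\lambda_\q(s)=0$ for all $\q\in\Sigma$, then $s\in\Q_p\cdot\kappa$.
\end{proposition}
\begin{proof}
After scaling, we may assume that $s$ and all $\kappa_m$ have coefficients in $T_p(A)$. Let $\iota\in\Gal_F$ be a complex conjugation, and write $\bar a=\iota a$ for a class $a$ over $E$. Then $\bar\lambda_\q(\bar s)=0$ for $\q\in\Sigma$. Let $\nu$ be the order of $A(E^{\mathrm{ab}})[p^\infty]$.

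We work modulo $p^n$ for varying $n\geq1$. We write $a\approx a'$ if $a-a'$ is killed by a non-zero integer independent of $n$ and of the auxiliary primes. Let $N_n$ be the absolute Galois group of $H(A[p^n])$, and put $N_\infty=\bigcap_nN_n$. We only use primes $\ell$ with a Frobenius $\sF_\ell\in\iota N_n$. For these, $p^n$ divides $\No\ell+1$ and $a_\ell$. Let $\sigma_\ell$ be an inertia element at the same place that generates $C_\ell$.

\emph{Derived classes.} Put $D_\ell=\sum_{j=1}^{\No\ell}j\sigma_\ell^j$, so that $(\sigma_\ell-1)D_\ell=\No\ell+1-\sum_{g\in C_\ell}g$ in $\Z[C_\ell]$. Put
\[
Q_m=\sum_{\gamma}\gamma\prod_{\ell\mid m}D_\ell\,\kappa_m,
\]
where $\gamma$ runs over fixed lifts of the elements of $\Gal(H/E)$. By Proposition \ref{ES}(a), the class $Q_m$ is $\Gal_E$-invariant modulo $p^n$. By inflation--restriction, $\nu Q_m$ modulo $p^n$ is the restriction of a class $\delta_m\in H^1(E,A[p^n])$. We take $\delta_1=\nu\kappa$. We claim that
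\begin{equation}\label{singular}
\delta_m(\sigma_\ell)\approx\iota\,\delta_{m/\ell}(\sF_\ell^2)\qquad(\ell\mid m).
\end{equation}

Drop the index from $\sigma_\ell$ and $\sF_\ell$, write $Q_m=D_\ell Q'$, and choose cocycles for these classes. On $\Gal_{H_m}$ we have
\[
(\sigma-1)Q_m=(\No\ell+1)Q'-a_\ell Q_{m/\ell}+\partial u
\]
for some $u\in T_p(A)$. Since $(\sigma-1)\delta_m=\partial(\delta_m(\sigma))$, we get $\delta_m(\sigma)\approx\nu u$.

Evaluate the displayed equation at a Frobenius element of $H_m$ at the chosen place. The left side vanishes, because $Q_m$ is unramified there. Put $v=Q_{m/\ell}(\sF^2)$. By Proposition \ref{ES}(b), the value of $Q'$ is $\sF v+(\sF^2-1)v'$ for some $v'\in T_p(A)$. The relation $a_\ell=\sF+\No\ell\,\sF^{-1}$ gives
\[
(\sF^2-1)u=-(\sF^2-1)\big(\No\ell\,\sF^{-1}v+(\No\ell+1)v'\big).
\]
As $\sF^2-1$ is injective on $T_p(A)$, we get $u\equiv\iota v\pmod{p^n}$. This proves \eqref{singular}.

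\emph{Global duality.} We pair $\delta_m$ with $\bar s$. The local terms at $\Sigma$ vanish by Proposition \ref{ES}(d).

At any other finite place $v\nmid m$, Proposition \ref{ES}(c) shows that the image of $\delta_m$ in $H^1(E_v,A)$ dies over an unramified extension of a completion of $H$. By (\cite{Mil06}, Proposition I.3.8), it is killed by $[H:E]$ times the product of the Tamagawa numbers of $A_{/H}$. The same integer kills the local term.

At $\ell\mid m$, the local term is a unit times the Weil pairing $\langle\delta_m(\sigma_\ell),\bar s(\sF_\ell^2)\rangle$, and $\bar s(\sF_\ell^2)=\iota\,s(\sF_\ell^2)$. So \eqref{singular} and the reciprocity law give units $u_\ell$ such that
\begin{equation}\label{duality}
\sum_{\ell\mid m}u_\ell\,\big\langle\delta_{m/\ell}(\sF_\ell^2),s(\sF_\ell^2)\big\rangle\approx0\quad\text{in }\Z/p^n\Z.
\end{equation}

For $g\in N_n$ and $a\in H^1(E,A[p^n])$ put
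\[
x_g(a):=a\big((\iota g)^2\big)=a(g)+\iota\,\bar a(g).
\]
This is additive in $g$. We use the same notation for $g\in N_\infty$ and $a\in H^1(E,V)$.

For a finite-dimensional subspace $Z\subset H^1(E,V)$, the image of $N_\infty$ in $\Hom(Z,V)$ is open. Indeed, restriction to $N_\infty$ is injective, because $\Gal_E/N_\infty$ has a central element acting by a scalar other than $1$. The image is a $\Gal_E$-stable compact subgroup, and it spans because $V$ is absolutely irreducible.

\emph{One auxiliary prime.} Take $m=\ell$ in \eqref{duality}, apply Chebotarev's theorem, and let $n$ grow. We find that $\langle x_g(\kappa),x_g(s)\rangle=0$ for all $g\in N_\infty$. Write $a=a^++a^-$ for the decomposition of a class under conjugation, so that
\[
x_g(a)=(1+\iota)a^+(g)+(1-\iota)a^-(g).
\]
The eigenlines $V^\pm$ of $\iota$ are dual to each other under the Weil pairing. Applying the openness statement to the span of $\kappa^\pm$ and $s^\pm$, we obtain
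\[
\kappa^+\otimes s^-=s^+\otimes\kappa^-.
\]
If $\kappa^+$ and $\kappa^-$ are both non-zero, then $s$ is a multiple of $\kappa$. Otherwise $\kappa$ and $s$ lie in the same eigenspace, with sign $\epsilon$ say.

\emph{Two auxiliary primes.} Suppose that we are in the second case and that $\kappa$ and $s$ are linearly independent. By openness there are $g_1,g_2\in N_\infty$ with
\[
x_{g_1}(s)=0,\qquad v_1:=x_{g_1}(\kappa)\ne0,\qquad v_2:=x_{g_2}(s)\ne0.
\]
Both $v_1$ and $v_2$ lie in $V^\epsilon$. Choose $h\in\Gal_E$ with $hv_1\notin V^\epsilon$. Then $\langle(1-\epsilon\iota)hv_1,v_2\rangle$ is a non-zero element of $\Z_p$.

Given $n$, choose $\ell$ with $\sF_\ell$ sufficiently close to $\iota g_1$. Then $s(\sF_\ell^2)=0$, and \eqref{singular} gives $\delta_\ell(\sigma_\ell)\approx\epsilon\nu v_1$. Take $m=\ell\ell'$ in \eqref{duality} and let $\ell'$ vary. The term at $\ell$ vanishes, so
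\begin{equation}\label{second}
\langle x_g(\delta_\ell),x_g(s)\rangle\approx0\qquad(g\in N_n).
\end{equation}

Put $g_3=h\sigma_\ell h^{-1}\in N_n$. We have $x_{g_3}(s)=0$, since $s$ is unramified at $\ell$. The element $\sF_\ell$ acts on tame inertia by $\No\ell\equiv-1$, so $\bar\delta_\ell(\sigma_\ell)=-\iota\,\delta_\ell(\sigma_\ell)$. Hence
\[
x_{g_3}(\delta_\ell)\approx\epsilon\nu(1-\epsilon\iota)hv_1.
\]
Subtracting \eqref{second} for $g_2$ from \eqref{second} for $g_2g_3$ gives $\langle(1-\epsilon\iota)hv_1,v_2\rangle\approx0$ modulo $p^n$. This is impossible for large $n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{selmer}]
Suppose that $\mP_{A,S}(\lambda)\ne0$. Then all components of $\lambda$ are non-zero. By Proposition \ref{localization}, the class $\kappa$ attached to $(\lambda_\q)_{\q\in\Sigma}$ satisfies $\lambda_\p(\loc_\p\kappa)\ne0$. Let $s\in\Sel$ be killed by all components of $\lambda$. By Proposition \ref{kolyvagin} it is a multiple of $\kappa$, and $\lambda_\p(s)=0$ forces $s=0$.

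Statement (a) follows at once. In the situation of (b), let $w$ be a generator of $\bigwedge^r\Sel$. We have shown that $\mP_{A,S}$ vanishes at every zero of $\det_S(w)$, so Lemma \ref{multilinear} applies.
\end{proof}

\section{Artin formalism in families}
From now on we are in the polyquadratic setup and Assumption \ref{ass} holds. As $\wp$ splits completely in $F$, we can identify each $W_\p$, for $\p\in S_\wp$, with the space $W_\wp$ attached to $A_\circ$. Using a fixed prime $\p_1\in S_\wp$, we also identify the spaces attached to the twists $A_\circ^\eta$ with $W_\wp$. We choose the Tate uniformizations compatibly.

\begin{theorem}\label{artin}
There is a constant $c\in\Q^\times$ such that, for every linear form $\lambda$ on $W_\wp$,
\[
\mP_{A,S_\wp}(\lambda,\dots,\lambda)=c\cdot\prod_\eta\mP_{A_\circ^\eta,\{\wp\}}(\lambda).
\]
\end{theorem}
\begin{proof}
Let $\II$ and $\Gamma$ be attached to $(A_\circ,\{\wp\})$.

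\emph{Transfer of families.} Let $x$ be a regular point of $\II$. The twist $\pi_x\otimes\eta$ has a vector of the tame level attached to $A_\circ^\eta$. The base change of $\pi_x$ to $F$ has a vector of the tame level attached to $A$. This is because $\pi_x$ is unramified at the primes that ramify in $F$, while conductor exponents are unchanged at the other primes. The base change is cuspidal because $F$ is totally real. At each prime above $\wp$, all these representations have local component $\pi_{x,\wp}$.

The regular points are dense. Hence the usual formulas on Hecke operators define homomorphisms from the Hecke algebras of $(A,S_\wp)$ and of $(A_\circ^\eta,\{\wp\})$ to $\II$. They respect the base points and send each character $\mu_\p$ to $\mu_\wp$. After changing $b$, they carry regular points to regular points.

Using these maps and the norm from $E$ to $E_\circ$, we obtain elements
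\[
\sL_F,\ \sL_\Pi\in\II\ps\Gamma[1/b].
\]
The first is the image of $\sL_{S_\wp}(A/E)$. The second is the product of the images of the $\sL_{\{\wp\}}(A_\circ^\eta/E_\circ)$.

\emph{Factorization.} For regular $x$ and $\chi$ of finite order, Artin formalism gives
\[
L(\tfrac12,\pi_{x,E}\otimes\chi\circ\No_{E/E_\circ})=\prod_\eta L(\tfrac12,(\pi_x\otimes\eta)_{E_\circ}\otimes\chi).
\]
In Proposition \ref{interpolation}, the local factors contribute $\beta(\mu_{x,\wp},\chi_\wp)^d$ to both $\sL_F^2$ and $\sL_\Pi^2$. So there is $\gamma\in\Gamma$, independent of $x$, such that
\begin{equation}\label{fibrewise}
\sL_F(x)^2=C'_x\cdot[\gamma]\cdot\sL_\Pi(x)^2\qquad\text{with }C'_x\ne0.
\end{equation}

The conductor of $A_\circ^\eta$ is prime to the discriminant of $E_\circ/F_\circ$, and $\{\wp\}$ is definite. In this situation, (\cite{CV07}, Theorem 1.4) states that for all $n\gg0$ there is a character $\chi$ of $\Gamma$ of conductor $\wp^n$ with $L(A_\circ^\eta/E_\circ,\chi,1)\ne0$. By Proposition \ref{interpolation}, each factor of $\sL_\Pi(x_0)$ is non-zero. Since $\Z_p\ps\Gamma$ is a domain, $\sL_\Pi(x_0)\ne0$. By \eqref{fibrewise}, also $\sL_F(x_0)\ne0$.

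View $\sL_F^2$ and $[\gamma]\sL_\Pi^2$ as power series over $\II[1/b]$. By \eqref{fibrewise} and density, all $2\times2$ minors of their coefficients vanish. Each series has a coefficient that is a unit at $x_0$. Hence $\sL_F^2=C[\gamma]\sL_\Pi^2$ for some $C\in\II_{x_0}^\times$.

The completion $\mathcal R$ of $\II\ps\Gamma$ at $(x_0,1)$ is a power series ring over $\Q_p$. It is factorial, and $[\gamma]$ has a square root in it with constant term $1$. Therefore
\begin{equation}\label{factorization}
\sL_F=\upsilon\cdot[\gamma]^{1/2}\cdot\sL_\Pi,\qquad\upsilon\in\mathcal R^\times,\quad\upsilon^2=C.
\end{equation}

\emph{Rationality.} The specialization of $\upsilon$ at $x_0$ is a power series in the anticyclotomic variables whose square is constant. So it is a constant $c\in\Q_p^\times$. Let $[2]$ be the injective endomorphism of $\Z_p\ps\Gamma$ induced by squaring on $\Gamma$. Then
\[
[2]\sL_F(x_0)=c\cdot[\gamma]\cdot[2]\sL_\Pi(x_0).
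\]
Both $[2]\sL_F(x_0)$ and $[\gamma]\cdot[2]\sL_\Pi(x_0)$ are non-zero $\Z$-valued measures on $\Gamma$. Evaluating them on an open and closed set of non-zero measure shows that $c\in\Q^\times$.

\emph{Leading terms.} Apply $\theta_\lambda\colon\mathcal R\to\Q_p\ps k$ to \eqref{factorization}. For $A$, the resulting map is $\theta_{(\lambda,\dots,\lambda)}$ followed by $k_\p\mapsto k$. For each twist it is $\theta_\lambda$. By Corollary \ref{GZ}, comparing the coefficients of $k^d$ gives the theorem.
\end{proof}

\section{Algebraicity and arithmetic significance of plectic points}
We use two known results.

First, $\mP_{A_\circ^\eta,\{\wp\}}$ is a non-zero rational multiple of $\loc_\wp P_\eta$. By the Gross--Zagier--Zhang formula, $P_\eta\ne0$ if and only if $r_\an(A_\circ^\eta/E_\circ)=1$. For both facts see (\cite{FG22}, Section 3.2).

Second, the $p$-parity conjecture holds for every prime $p$ and every elliptic curve with non-integral $j$-invariant over a totally real field (\cite{DD11}, Theorem 2.4; the case of odd $p$ is due to Nekov\'a\v r). We apply it to $A_\circ^\eta$ and to its twist by $E_\circ/F_\circ$. It shows that every summand in
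\[
\Sel=\bigoplus_\eta\Sel_\eta,\qquad\Sel_\eta=H^1_f(E_\circ,V_p(A_\circ^\eta)),
\]
has odd dimension. So $\dim\Sel\ge d$, with equality exactly when each $\Sel_\eta$ is a line.

We also use a computation from (\cite{FG22}, Section 5). Let $g_j\in\fG$ carry $\p_j$ to $\p_1$. For $s_\eta\in\Sel_\eta$ we have $\loc_{\p_j}s_\eta=\eta(g_j)\loc_\wp s_\eta$. Hence
\begin{equation}\label{table}
\det_{S_\wp}\Big(\bigwedge_\eta s_\eta\Big)(\lambda,\dots,\lambda)=C_\fG\cdot\prod_\eta\lambda(s_\eta),
\end{equation}
where the non-zero integer $C_\fG$ is the determinant of the character table of $\fG$.

\begin{proof}[Proof of Theorem \ref{thmA}]
By Theorem \ref{artin} and \eqref{table}, there is $c\in\Q^\times$ such that
\[
D:=\mP_{A,S_\wp}-c\cdot\det_{S_\wp}(w_A)
\]
vanishes at $(\lambda,\dots,\lambda)$ for all $\lambda$.

We claim that $D=\det_{S_\wp}(\bigwedge_\eta s_\eta)$ for suitable $s_\eta\in\Sel_\eta$. If $\dim\Sel>d$, this holds because $\mP_{A,S_\wp}=0$ by Theorem \ref{selmer}(a). If $\dim\Sel=d$, it holds by Theorem \ref{selmer}(b), since every element of $\bigwedge^d\Sel$ has this form.

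By \eqref{table}, the product of the linear forms $\lambda\mapsto\lambda(s_\eta)$ is zero. So $\loc_\wp s_\eta=0$ for some $\eta$. This class then has trivial localization at every prime of $S_\wp$, and hence $D=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
A point of infinite order has non-zero image in $W_\wp$. So by Theorem \ref{thmA} and \eqref{table}, we have $\mP_{A,S_\wp}\ne0$ if and only if all $P_\eta$ are non-zero. This happens exactly when $r_\an(A_\circ^\eta/E_\circ)=1$ for all $\eta$. These $d$ analytic ranks are odd and their sum is $r_\an(A/E)$, which proves the equivalence.

In this case the $P_\eta$ are linearly independent, and $\dim\Sel\le d$ by Theorem \ref{selmer}. Thus $r_\alg(A/E)=d$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmC}]
Statement (a) follows from Theorem \ref{selmer}(a), since $\dim\Sel\ge d$.

For (b), suppose first that $\dim\Sel>d$. Then $\mP_{A,S}$ and $\mP_{A,S_\wp}$ vanish, and $w_A=0$ by the proof of Theorem \ref{thmB}. This case includes the vanishing assertion of Conjecture \ref{conj}.

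Otherwise $\Sel=A(E)\otimes\Q_p$ has dimension $d$. Let $w$ be a generator of $\bigwedge^dA(E)_\Q$, and write $w_A=a\cdot w$ with $a\in\Q$. Every $d$-element subset $S$ of $\cP$ is definite, and Theorem \ref{selmer}(b) gives
\[
\mP_{A,S}=\gamma_S\det_S(w),\qquad\gamma_S\in\Q_p.
\]
Call $S$ a \emph{basis} if $\det_S(w)\ne0$. It suffices to show that $\gamma_S\in\Q^\times\cdot a$ for every basis $S$. Each $\Sel_\eta$ is spanned by a point of infinite order, so $S_\wp$ is a basis by \eqref{table}. For this basis the claim is Theorem \ref{thmA}.

Choose non-zero linear forms $(\lambda_\p)_{\p\in\cP}$ such that $\det_S(w)(\lambda)\ne0$ for all bases $S$. Then $S$ is a basis if and only if $(\lambda_\p)_{\p\in S}$ is a basis of the dual of $\Sel$. By the exchange lemma, any two bases are joined by a chain of bases in which one prime changes at each step. So we only have to compare two bases $S=\Sigma\cup\{\p\}$ and $S'=\Sigma\cup\{\p'\}$.

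Let $s\in\Sel$ be the contraction of $w$ with $(\lambda_\q)_{\q\in\Sigma}$. It is non-zero and killed by these forms. By Proposition \ref{kolyvagin}, we have $\kappa_\Sigma(\lambda)=\beta s$ for some $\beta\in\Q_p$, possibly zero. Since $\lambda_\p(s)=\pm\det_S(w)(\lambda)$, Proposition \ref{localization} gives $\gamma_S\in\Q^\times\cdot\beta$. The same argument at $\p'$ gives $\gamma_{S'}\in\Q^\times\cdot\beta$. Hence $\gamma_{S'}\in\Q^\times\cdot\gamma_S$, as required.
\end{proof}

\end{document}
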